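\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Surfaces with a double curve and Mond's inequality]{Milnor and Tjurina numbers of surfaces with a double curve, and a converse to Mond's inequality}
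\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dimca--Greuel problem for surface germs in $\C^3$ with an ordinary double curve: the quotient of their Milnor and Tjurina numbers is less than $9/4$, and this constant is optimal. We deduce that the image Milnor number of a finitely determined map germ from $\C^2$ to $\C^3$ is at most a universal multiple of its $\mathcal A_e$-codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^3,0)$ be a surface germ with reduced equation $g\in\cO=\C\{x_0,x_1,x_2\}$, and let $J$ be the Jacobian ideal of $g$. If the singularity is not isolated, the algebras $\cO/J$ and $\cO/(g,J)$ have infinite dimension. Their parts supported at the origin still give two integers,
\[
\mu:=\dim_\C H^0_\m(\cO/J),\qquad \tau:=\dim_\C H^0_\m\big(\cO/(g,J)\big),
\]
which we call the Milnor and Tjurina numbers. For an isolated singularity they are the usual ones.

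We say that $X$ has \emph{at most an ordinary double curve} if, at every point near the origin and different from it, $X$ is smooth or is the union of two transversal smooth sheets. Let $I$ be the radical ideal of the double curve $\Sigma$, with $I=\cO$ if there is no such curve. Then
\[
\mu=\dim_\C I/J,\qquad \tau=\dim_\C I/(g,J).
\]
In particular $\tau\le\mu$. The number $\mu$ is the Jacobi number studied by Pellikaan \cite{pellikaan}.

For isolated singularities the possible size of $\mu/\tau$ is now understood. Liu \cite{liu} bounded it by the number of variables. Dimca and Greuel \cite{dg} asked whether it is less than $4/3$ for plane curves. Almir\'on \cite{almiron} proved this and conjectured the bound $3/2$ for surfaces. Ma and Zuo \cite{mazuo} have recently obtained the sharp constant in every dimension, which is $3/2$ for surfaces. None of these results applies when $X$ is singular along a curve, and without a hypothesis on the transversal singularity the quotient is unbounded (Example \ref{ex:unbounded}). We therefore state the Dimca--Greuel problem for non-isolated singularities as follows.

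\begin{prob}\label{problem}
Is $\mu/\tau$ bounded on the class of surface germs in $\C^3$ with at most an ordinary double curve? If so, what is the optimal bound?
\end{prob}

The main examples of such surfaces are the images of finitely determined map germs $f:(\C^2,S)\to(\C^3,0)$, where $S$ is a finite set. For these germs the roles of the Milnor and Tjurina numbers are played by the image Milnor number $\mu_I(f)$ and the $\mathcal A_e$-codimension $\cod(f)$. De Jong and van Straten \cite{djvs} and Mond \cite{mond} proved that
\[
\cod(f)\le\mu_I(f),
\]
with equality for weighted homogeneous germs. The extension of this inequality to higher dimensions, Mond's conjecture, has been studied extensively (see \cite{book}). In the opposite direction we know of no linear bound, even for surfaces.

\begin{question}\label{question}
Is $\mu_I(f)/\cod(f)$ bounded for unstable finitely determined germs $f:(\C^2,S)\to(\C^3,0)$?
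\end{question}

For the parametrization of a singular plane branch one has $\mu_I=\mu/2$ and $\cod=\tau-\mu/2$, so the $4/3$ bound reads $\mu_I<2\cod$. For surfaces the image has non-isolated singularities and there is no such reduction.

We give a complete solution of Problem \ref{problem}. We prove that
\[
\mu<\tfrac94\,\tau\qquad\text{whenever }\mu>0
\]
(Theorem \ref{thm:main}), and that for suitable unions of $d$ smooth surfaces $\mu/\tau$ tends to $9/4$ as $d$ grows (Theorem \ref{thm:sharp}). Thus the bound $3/2$ fails in the presence of a double curve.

We also answer Question \ref{question} affirmatively. If $C(f)$ is the number of cross-caps of a stable perturbation, then $\mu_I<\frac94\cod+\frac54C$, and the coefficient $9/4$ is optimal (Corollary \ref{cor:maps}). Moreover $\mu_I\le 6\cod+2$ if $S$ is a point, and $\mu_I<16\cod$ in general (Theorem \ref{thm:maps}). We do not determine the best constant in Question \ref{question} for germs with cross-caps. We expect that it is again $9/4$ (Conjecture \ref{conj}).

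From Ma and Zuo \cite{mazuo} we take the idea of passing to characteristic $p$ and truncating a Frobenius pull-back of the Tjurina algebra. The new difficulty is that $I/J$ can need arbitrarily many generators. We present it as the cokernel of a matrix whose kernel has rank two, and use the self-duality of this kernel to control the higher cohomology in a Riemann--Roch computation. Optimality rests on a maximal rank statement for line arrangements. We prove it by a tropical degeneration, a method used for other maximal rank problems by Draisma \cite{draisma} and by Jensen and Payne \cite{jp}.

\section{Remarks on the module $I/J$}\label{sec:module}

We begin with the example which shows that some hypothesis along the singular curve is needed.

\begin{ex}\label{ex:unbounded}
Let $k\ge2$, $u=x_0+x_1x_2$ and $g=x_0^{k+1}+u^k$. The complete intersection ideal $I'=(x_0^k,u^{k-1})$ contains $g$ and
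\[
J=\big((k+1)x_0^k+ku^{k-1},\ x_1u^{k-1},\ x_2u^{k-1}\big).
\]
The module $I'/J$ is generated by $u^{k-1}$ and is isomorphic to $\C\{x_0\}/(x_0^{k-1})$. Under this isomorphism $g$ corresponds to $x_0/(k+1)$. Hence $\mu=k-1$ and $\tau=1$.
\end{ex}

From now on $X$ has at most an ordinary double curve. We use the presentation of $I$ given by Mond and Pellikaan \cite{mp}. The normalization $\widetilde\cO_X$ is Cohen--Macaulay of dimension two, so it has a resolution
\[
0\longrightarrow\cO^r\xrightarrow{\ \Lambda\ }\cO^r\longrightarrow\widetilde\cO_X\longrightarrow0 .
\]
Let $e_k$ be the image of the basis vector $\varepsilon_k$. We may assume that $e_1=1$ and $\det\Lambda=g$. If $X$ is normal we take $r=1$. Otherwise the last $r-1$ rows of $\Lambda$ present $\widetilde\cO_X/\cO_X$, so their maximal minors generate $I$ outside the origin. By the Hilbert--Burch theorem they generate a Cohen--Macaulay ideal, which is therefore $I$.

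Let $F\cong\cO^r$ be the module of row vectors and put $h=\operatorname{adj}(\Lambda)\varepsilon_1$. In both cases the map $v\mapsto vh$ is a surjection $F\to I$, whose kernel is generated by the last $r-1$ rows of $\Lambda$. The first row $\gamma$ of $\Lambda$ is sent to $g$. Let $N\subset F$ be the inverse image of $J$. Then $N$ is generated by $r+2$ elements, and
\begin{equation}\label{eq:present}
\mu=\ell(F/N),\qquad\tau=\ell\big(F/(N+\cO\gamma)\big),
\end{equation}
where $\ell$ denotes length.

It is classical that $g$ is integral over $J$. We need the stronger fact that $\gamma$ is integral over $N$.

\begin{proposition}\label{prop:integral}
Let $x(t)$ be a holomorphic arc through the origin which is not contained in $X$. Then $\gamma(x(t))$ belongs to the $\C\{t\}$-module generated by the vectors $v(x(t))$, $v\in N$.
\end{proposition}

\begin{proof}
Lift multiplication by $e_k$ to a matrix $R_k$ over $\cO$ with $R_k\varepsilon_1=\varepsilon_k$. The matrix $R_k'=\Lambda^{-1}R_k\Lambda$ has entries in $\cO$, and $\operatorname{adj}(\Lambda)\varepsilon_k=R_k'h$. Since $\partial_ig=\tr(\partial_i\Lambda\cdot\operatorname{adj}\Lambda)$, the row vector
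\[
\gamma_i=\sum_k\varepsilon_k^{T}(\partial_i\Lambda)R_k'
\]
satisfies $\gamma_ih=\partial_ig$. So $\gamma_i\in N$. Let $B_l$ be the matrix whose $k$-th column is $R_k\varepsilon_l$. It lifts multiplication by $e_l$, so $\Lambda^{-1}B_l\Lambda$ has entries in $\cO$. Note that $B_1$ is the identity.

Now restrict everything to the arc, and denote $d/dt$ by a dot. Write $\Lambda=UDV$, with $U,V$ invertible over $\C\{t\}$ and $D$ a diagonal matrix of powers of $t$. Then
\[
\omega_l:=\tr(\dot\Lambda\Lambda^{-1}B_l)
=\tr(\dot UU^{-1}B_l)+\tr(\dot DD^{-1}U^{-1}B_lU)+\tr(V^{-1}\dot V\Lambda^{-1}B_l\Lambda)
\]
has at most a simple pole. The function $\omega_1=\dot g/g$ does have a pole.

Suppose that the statement is false. Then there is a meromorphic column vector $\eta$ with $\gamma\eta=1$ and $v\eta\in t\C\{t\}$ for all $v\in N$. The vector $w=\Lambda\eta$ has $w_1=1$ and $w_l\in t\C\{t\}$ for $l\ge2$. We compute
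\[
\sum_i\dot x_i\,\gamma_i\eta=\sum_k\varepsilon_k^T\dot\Lambda\Lambda^{-1}R_kw=\omega_1+\sum_{l\ge2}w_l\omega_l .
\]
The left side is holomorphic and the right side has a pole, a contradiction.
\end{proof}

Next we recall how $\mu$ and $\tau$ are related to the invariants of a map germ; see \cite{book} for background. Let $f:(\C^2,S)\to(\C^3,0)$ be finitely determined. By the Mather--Gaffney criterion its image $X$ has at most an ordinary double curve, and $f$ is the normalization of $X$. The image of a stable perturbation of $f$ has the homotopy type of a wedge of $\mu_I(f)$ spheres of dimension two. It has $T(f)$ triple points and $C(f)$ cross-caps, and $C(f)$ is the colength of the ideal $\mathcal R$ of maximal minors of $df$. The following formulas are known.

\begin{proposition}[\cite{djvs,mond}]\label{prop:dictionary}
For the image of $f$ one has
\[
\mu=\mu_I(f)+C(f),\qquad\tau=\cod(f)+C(f).
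\]
\end{proposition}

\begin{proof}
By \cite[Proposition 2.1]{mond}, $\cod(f)=\dim_\C J\widetilde\cO_X/J\cO_X$. By \cite{piene}, the conductor $I\cO_X$ is a principal ideal $\lambda\widetilde\cO_X$, and $J\widetilde\cO_X=\lambda\mathcal R$. This gives the second formula.

The matrix $\Lambda$ deforms along a stabilization of $f$, and so does the $r\times(r+2)$ matrix which presents $I/J$. Its cokernel has the expected codimension three, so it is Cohen--Macaulay and its length is conserved. In a stable perturbation, each cross-cap contributes $1$ and the other points of the image contribute $0$. The critical points of the equation outside the image contribute their Milnor numbers, whose sum is $\mu_I(f)$ by Siersma's theorem \cite{siersma}.
\end{proof}

\section{The Dimca--Greuel problem for surfaces with a double curve}\label{sec:main}

Assume that $\mu>0$. Since $N$ has finite colength, we may replace $\gamma$ and the $r+2$ generators of $N$ by sufficiently high jets. This changes neither $N$ nor the class of $\gamma$ modulo $N$. We regard the origin as a point of $\mathbb P^3$.

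Let $K$ be the $\m$-primary ideal of maximal minors of the matrix of generators of $N$. Choose a composition $\pi:Y\to\mathbb P^3$ of blow-ups with smooth centres over the origin such that
\[
L:=K\cO_Y=\cO_Y(-Z)
\]
is invertible. Put $E=\pi^{-1}(0)$, and let $H$ be the pull-back of the hyperplane class. Let $\cN\subset\cO_Y^r$ be the subsheaf which is generated by $N$ near $E$ and equals $\cO_Y^r$ elsewhere. By Cramer's rule $\cN$ is locally free of rank $r$, with determinant $L$.

The vector $\gamma$ is a section of $\cN$ near $E$. Indeed, otherwise one of its coordinates in a local frame of $\cN$ would have a pole along a component of $E$. An arc transversal to that component at a general point would then contradict Proposition \ref{prop:integral}.

We consider the following Chern numbers of $\cN$:
\[
a=-\int_Y\ch_3,\qquad b=-\int_Yc_1\ch_2,\qquad e=-\int_Yc_1^3,\qquad s=-\int_Yc_3 .
\]
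We will use a theorem of Buchsbaum and Rim \cite{br}: if a map $\cO^{k+2}\to\cO^k$ has a cokernel of finite length, then this length is the colength of the ideal of maximal minors. The first formula below is a form of the expression of the Buchsbaum--Rim multiplicity as a Segre number \cite{kt}.

\begin{lemma}\label{lem:chern}
With the notation above:
\begin{enumerate}
\item $\mu=2a+b+e/6$ and $\mu=2b+s$;
\item $b\ge0$;
\item if $X$ has a double curve $\Sigma$, then $s$ is at most its delta invariant $\delta(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k\in N$, with $k=r+2$ or $k=r-2$. Suppose that they define a map $\cO_Y^k\to\cN$ of maximal rank at every point of $E$, and that their maximal minors generate an ideal of finite colength $n$ in $\cO$. Let $P=c_1^3-2c_1c_2+c_3$ if $k=r+2$, and $P=c_3$ if $k=r-2$. We claim that
\begin{equation}\label{eq:porteous}
n=-\int_YP(\cN).
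\end{equation}
For $d\gg0$, choose $k$ sections of $\cO_{\mathbb P^3}(d)^r$ which agree with the $v_i$ to high order at the origin and are otherwise general. Outside the origin their degeneracy scheme has finite length $n'$. Porteous' formula \cite[Theorem 14.4]{fulton}, applied on $\mathbb P^3$ and on $Y$, gives
\[
\int_{\mathbb P^3} P(\cO_{\mathbb P^3}(d)^r)=n+n',\qquad\int_YP(\cN(dH))=n'.
\]
The Chern classes of $\cN$ of positive degree are supported on $E$, so their products with $H$ vanish. Subtracting the two equalities gives \eqref{eq:porteous}.

(1) Apply \eqref{eq:porteous} to the generators of $N$. We get $\mu=-\int_Y(c_1^3-2c_1c_2+c_3)$. Both formulas follow from the identities
\[
c_1^3-2c_1c_2+c_3=2\ch_3+c_1\ch_2+\tfrac16c_1^3=2c_1\ch_2+c_3 .
\]

(2) Intersect $\cN$ with the standard flag of $\cO_Y^r$. The successive quotients are ideal sheaves which are trivial outside $E$. We write them as $\mathcal I_{W_i}(-D_i)$, where the divisor $D_i$ and the subscheme $W_i$ are supported on $E$, and $\dim W_i\le1$. If $[W_i]$ is the one-dimensional cycle of $W_i$, then
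\[
b=\sum_i\big(L\cdot[W_i]-\tfrac12L\cdot D_i^2\big).
\]
For $d\gg0$ the class $A=L+dH$ is nef, so $L\cdot[W_i]=A\cdot[W_i]\ge0$. Moreover $A\cdot H^2>0$ and $A\cdot H\cdot D_i=0$. The Hodge index theorem gives $L\cdot D_i^2=A\cdot D_i^2\le0$.

(3) If $r\le2$ then $s=0$, so let $r\ge3$. The last $r-1$ rows of $\Lambda$ form a presentation matrix of the dualizing module $\omega_\Sigma$. A general $\C$-linear combination $w$ of its generators generates $\omega_\Sigma\widetilde\cO_\Sigma$ over the normalization $\widetilde\cO_\Sigma$. Therefore
\[
\ell(\omega_\Sigma/\cO_\Sigma w)\le\ell(\widetilde\cO_\Sigma w/\cO_\Sigma w)=\delta(\Sigma).
\]
The module $\omega_\Sigma/\cO_\Sigma w$ is presented by $r-2$ linear combinations of those rows. So $N$ contains $r-2$ elements whose ideal of maximal minors has colength at most $\delta(\Sigma)$. Add to them small general linear combinations of the generators of $N$. By semicontinuity the colength does not increase. The new elements are independent in $\cN$ at every point of $E$, because $N$ generates $\cN$ there, $\dim E=2$, and dependence is a condition of codimension three. Now apply \eqref{eq:porteous}.
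\end{proof}

The same numbers give a lower bound for the Tjurina number.

\begin{proposition}\label{prop:frobenius}
One has $a\ge1/6$, and for every $t\in[1/2,1]$
\[
\tau\ \ge\ a+bt+\tfrac12e\,t^2(1-t).
\]
\end{proposition}

\begin{proof}
The vector $\gamma$, the generators of $N$, the sequence of blow-ups and the sheaves $\cN$ and $L$ are defined over a finitely generated subring of $\C$. Reduction modulo a general maximal ideal preserves the properties listed above, the Chern numbers and the lengths \eqref{eq:present}. So we may work over an algebraically closed field of characteristic $p>0$.

Let $R$ be the local ring of the origin and let $Y_R=Y\times_{\mathbb P^3}\operatorname{Spec}R$. Cohomology is taken on $Y_R$, and $h^i$ denotes its length. We have $H^0(\cO_Y)=R$ and $H^i(\cO_Y)=0$ for $i>0$, and $H^3$ vanishes on all coherent sheaves. Also $h^i(L^k)=O(k^2)$ for $i>0$, since $L$ is the pull-back of a relatively ample bundle on the blow-up of $K$.

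Let $q$ be a power of $p$. A subscript $q$ denotes pull-back by the $q$-th power Frobenius map, and $(k)$ denotes tensor product with $L^k$. The generators of $N$ give an exact sequence of vector bundles on $Y_R$,
\begin{equation}\label{eq:syzygy}
0\longrightarrow\cS_q\longrightarrow\cO_Y^{r+2}\xrightarrow{\ \varphi_q\ }\cN_q\longrightarrow0 .
\end{equation}
The bundle $\cS_q$ has rank two and determinant $L^{-q}$, so
\begin{equation}\label{eq:selfdual}
\cS_q^\vee\cong\cS_q(q).
\end{equation}
All estimates below are uniform for $0\le k\le q$.

\smallskip
\emph{Step 1: Riemann--Roch.} Put $A_k=H^0(L^k)\subset R$ and $B_k=H^0(\cN_q(k))\subset R^r$. The sheaf $\cO_Y^r/\cN_q(k)$ is supported on $E$, and its Euler characteristic is
\[
\ell(R^r/B_k)+h^1(\cN_q(k))-h^2(\cN_q(k)).
\]
By \eqref{eq:syzygy} we have $h^2(\cN_q(k))=O(q^2)$ and $h^1(\cN_q(k))=h^2(\cS_q(k))+O(q^2)$. By Riemann--Roch on $Y$, the same Euler characteristic equals $-\int_Y\ch_3(\cN_q(k))+O(q^2)$. Frobenius multiplies $\ch_i$ by $q^i$, so
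\begin{equation}\label{eq:B}
\ell(R^r/B_k)=aq^3+bq^2k+\frac{e}{2}qk^2+\frac{re}{6}k^3-h^2(\cS_q(k))+O(q^2).
\end{equation}
In the same way
\begin{equation}\label{eq:A}
\ell(R/A_k)=\frac e6k^3+O(q^2).
\end{equation}

Since $\mu>0$, some surjection $R^r\to R$ maps $N$ into $\m$. Its Frobenius pull-back maps $B_0$ into $H^0(\m^q\cO_Y)=\m^q$. Hence $\ell(R^r/B_0)\ge q^3/6$, and \eqref{eq:B} gives $a\ge1/6$.

\smallskip
\emph{Step 2: truncation.} Frobenius is flat on $R$ \cite{kunz}, so the module $R^r/(\varphi_q(R^{r+2})+R\gamma_q)$ has length $q^3\tau$. As $\gamma_q$ is a section of $\cN_q$, we have $A_k\gamma_q\subset B_k$. Put $G_k=\varphi_q^{-1}(B_k)\subset R^{r+2}$. This module contains $A_k^{\oplus(r+2)}$. Reducing modulo $B_k$, we obtain
\begin{equation}\label{eq:truncate}
q^3\tau\ \ge\ \ell(R^r/B_k)-(r+3)\,\ell(R/A_k)+\ell\big(G_k/A_k^{\oplus(r+2)}\big).
\end{equation}

\smallskip
\emph{Step 3: duality.} We claim that for $k\ge q/2$
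\begin{equation}\label{eq:claim}
\ell\big(G_k/A_k^{\oplus(r+2)}\big)\ \ge\ h^2(\cS_q(k))-O(q^2).
\end{equation}
The submodule $R/A_k$ of $H^0(\cO_{kZ})$ has colength $h^1(L^k)=O(q^2)$. The module $G_k/A_k^{\oplus(r+2)}$ is the intersection of $(R/A_k)^{r+2}$ with $H^0(\cS_q|_{kZ})$. So the left side of \eqref{eq:claim} is $h^0(\cS_q|_{kZ})+O(q^2)$.

We have $H^1_E(\cO_Y)=0$, because $H^0(Y_R\setminus E,\cO_Y)=R$ and $H^1(\cO_Y)=0$. By \eqref{eq:syzygy} it follows that $H^1_E(\cS_q)=0$. Hence $H^0(\cS_q|_{kZ})\cong H^1_E(\cS_q(k))$. For a vector bundle $\mathcal V$ on $Y_R$, the module $H^1_E(\mathcal V)$ is Matlis dual to $H^2(\mathcal V^\vee\otimes\omega_Y)$; see \cite[p.~188]{lipman}. With $j=q-k$, formula \eqref{eq:selfdual} gives
\[
h^0(\cS_q|_{kZ})=h^2(\cS_q(j)\otimes\omega_Y).
\]

On $Y_R$ we have $\omega_Y=\cO_Y(W)$, with $W$ effective and supported on $E$. Let $\mathcal G=\cS_q(j)\otimes\omega_Y|_W$. By \eqref{eq:syzygy} and \eqref{eq:selfdual}, $\mathcal G$ is a subsheaf of $(L^j\otimes\omega_Y|_W)^{r+2}$ and a quotient of $(L^{j-q}\otimes\omega_Y|_W)^{r+2}$. As $\dim W=2$, both $h^0(\mathcal G)$ and $h^2(\mathcal G)$ are $O(q^2)$. So is $\chi(\mathcal G)$, by Riemann--Roch. Thus $h^1(\mathcal G)=O(q^2)$, and
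\[
h^2(\cS_q(j)\otimes\omega_Y)\ \ge\ h^2(\cS_q(j))-O(q^2).
\]

Finally, a general element of $K$ is a section of $L$ whose zero divisor meets $E$ in dimension at most one. Coherent sheaves on this divisor have no $H^2$. So multiplication by the section maps $H^2(\cS_q(i))$ onto $H^2(\cS_q(i+1))$ for every $i$. Since $j\le k$, we get $h^2(\cS_q(j))\ge h^2(\cS_q(k))$. This proves \eqref{eq:claim}.

\smallskip
Substituting \eqref{eq:B}, \eqref{eq:A} and \eqref{eq:claim} in \eqref{eq:truncate}, we find
\[
q^3\tau\ \ge\ aq^3+bq^2k+\frac e2qk^2-\frac e2k^3-O(q^2).
\]
Take $k=\lceil tq\rceil$, divide by $q^3$ and let $q$ tend to infinity.
\end{proof}

We can now prove the bound.

\begin{theorem}\label{thm:main}
Let $(X,0)\subset(\C^3,0)$ be a surface germ with at most an ordinary double curve. If $\mu>0$, then $\tau>0$ and
\[
\frac\mu\tau<\frac94 .
\]
\end{theorem}

\begin{proof}
Take $t=2/3$ in Proposition \ref{prop:frobenius}, and eliminate $e$ by Lemma \ref{lem:chern}(1):
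\[
\tau\ \ge\ a+\frac23b+\frac{2}{27}e=\frac49\mu+\frac19a+\frac29b .
\]
The result follows, since $a>0$ and $b\ge0$.
\end{proof}

\begin{rem}
For an isolated singularity $r=1$ and $\cN=L$, so $a=e/6$, $b=e/2$ and $\mu=e$. The choice $t=1$ then recovers the inequality $\mu/\tau\le3/2$ of \cite{mazuo}.
\end{rem}

\subsection{Unions of smooth surfaces}

We now show that $9/4$ cannot be lowered. Let $A=\C[x_0,x_1,x_2]$, and let $A_k$ now denote its part of degree $k$.

\begin{lemma}\label{lem:rank}
Let $d=3n$, where $n$ is a positive multiple of $3$, and let $0\le k\le2n-6$. For general linear forms $l_1,\dots,l_d,m_1,\dots,m_d$, the map
\[
A_k^{\oplus3}\longrightarrow\bigoplus_{i=1}^d(A/l_i)_{k+1},\qquad
(\xi_1,\xi_2,h)\longmapsto\big(x_1\xi_1\,\partial_1l_i+x_2\xi_2\,\partial_2l_i+hm_i\big)_i
\]
is injective.
\end{lemma}

\begin{proof}
We may assume that $k=2n-6$, after multiplying by a power of $x_0$. Injectivity is an open condition, so it suffices to give one example over an extension of $\C$. We use the field $\C(z^{1/6})$, whose non-zero elements have a degree in $z$ and a leading coefficient in $\C$. Indices $j$ are taken modulo $3$. Consider the $d$ linear forms
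\[
l_{j,\nu}=x_j+z^{-\nu-1/6}x_{j+1}+z^{\nu+1/6-n}x_{j-1},\qquad j\in\Z/3,\quad0\le\nu<n .
\]
To each such form $l=\sum_jz^{w_j}x_j$ we attach $m=\sum_jw_jz^{w_j}x_j$. Suppose that $(\xi_1,\xi_2,h)\ne0$ is in the kernel, and put $\xi_0=0$. Then for each of our forms
\begin{equation}\label{eq:divides}
l\quad\text{divides}\quad\sum_j(\xi_j+w_jh)z^{w_j}x_j .
\end{equation}

Let $\Pi$ be the plane of points $P\in\mathbb R^3$ with $P_0+P_1+P_2=0$. On $\Pi$ we use the coordinates $u_j=P_{j+1}-P_j$, whose sum is zero. We call $P$ a \emph{crossing} if two of the $u_j$ lie in $\frac16+\Z$. The third one then does not. The $P$-weight of a term $cx^\alpha$ is $\deg c+\langle\alpha,P\rangle$. Keeping the leading coefficients of the terms of highest $P$-weight defines the initial form of a polynomial. It lies in $\C[x_0,x_1,x_2]$ and is multiplicative.

\smallskip
\emph{Step 1: two crossings for each monomial.} Let $\beta:\mathbb R\to\mathbb R$ be a continuous function with slope $U$ on $[U-\frac56,U+\frac16]$ for every $U\in\Z$. For an exponent $\alpha$ of degree $k$, put
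\[
\psi_\alpha(P)=\sum_j\beta(u_j)-\tfrac32\langle\alpha,P\rangle=\sum_j\big(\beta(u_j)-U_ju_j\big).
\]
Here the $U_j$ are determined, up to a common translation, by
\[
U_{j-1}-U_j=\tfrac32(\alpha_j-k/3)\in\tfrac32\Z .
\]
Two of the $U_j$ are congruent modulo $3$. We translate so that these two are integers and the sum of the three is $0$ or $3/2$. The remaining one is an integer in the first case, and lies in $\frac12+\Z$ in the second.

We define two points by prescribing the three differences $u_j-U_j$, with the remaining index listed last:
\begin{align*}
&(\tfrac16,-\tfrac13,\tfrac16)\ \text{ and }\ (-\tfrac13,\tfrac16,\tfrac16)&&\text{if the sum is }0,\\
&(-\tfrac56,-\tfrac13,-\tfrac13)\ \text{ and }\ (-\tfrac13,-\tfrac56,-\tfrac13)&&\text{if the sum is }3/2 .
\end{align*}
These are two distinct crossings in $\Pi$. They minimize each summand $\beta(u_j)-U_ju_j$, so they minimize $\psi_\alpha$. They also satisfy
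\begin{equation}\label{eq:inside}
u_j-u_{j-1}<U_j-U_{j-1}+2\le k/2+2<n\qquad\text{for all }j .
\end{equation}

Conversely, a crossing minimizes $\psi_\alpha$ for at most one $\alpha$. Indeed, let $u_i$ be its coordinate outside $\frac16+\Z$. For $j\ne i$, minimality forces $U_j-U_i+\beta'(u_i)$ to lie between the two one-sided derivatives of $\beta$ at $u_j$. These derivatives differ by $1$, and $U_j-U_i\in\frac32\Z$. So the differences $U_j-U_i$ are determined, and hence so is $\alpha$.

\smallskip
\emph{Step 2: a dominant monomial.} For each monomial $x^\alpha$ occurring in $(\xi_0,\xi_1,\xi_2,h)$, let $d_\alpha$ be the largest degree of its four coefficients. Choose $\alpha$ which maximizes $\frac32d_\alpha-\min\psi_\alpha$. Let $(c_0,c_1,c_2,c)\ne0$ be the coefficients of $z^{d_\alpha}x^\alpha$, so that $c_0=0$. Let $P$ be either of the two crossings attached to $\alpha$ in Step 1. For every $\alpha'$ which occurs,
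\[
\tfrac32\big(d_{\alpha'}+\langle\alpha',P\rangle\big)=\tfrac32d_{\alpha'}-\psi_{\alpha'}(P)+\sum_j\beta(u_j).
\]
If $\alpha'\ne\alpha$ then $\psi_{\alpha'}(P)>\min\psi_{\alpha'}$. Therefore $x^\alpha$ is the only monomial of highest $P$-weight in $(\xi_0,\xi_1,\xi_2,h)$.

\smallskip
\emph{Step 3: conclusion.} The inequalities \eqref{eq:inside} imply that $|u_j|<n$. Suppose that $u_j=\nu+\frac16$ with $\nu\in\Z$, so that $-n\le\nu<n$. Take $l=l_{j,\nu}$ if $\nu\ge0$, and $l=l_{j+1,\nu+n}$ if $\nu<0$. In both cases $w_j-w_{j+1}=u_j$, and by \eqref{eq:inside} the initial form of $l$ is $x_j+x_{j+1}$. By \eqref{eq:divides} and Step 2, this form divides
\[
x^\alpha\big((c_j+w_jc)x_j+(c_{j+1}+w_{j+1}c)x_{j+1}\big).
\]
Hence $c_{j+1}-c_j=cu_j$. This holds for two values of $j$, and by summation for the third.

If $c=0$, then all the $c_j$ equal $c_0=0$, which is impossible. So $c\ne0$, and $P$ is determined by $(c_0,c_1,c_2,c)$. This is a contradiction, since there were two choices for $P$.
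\end{proof}

\begin{theorem}\label{thm:sharp}
Let $d$ be a positive multiple of $9$, let $l_i,m_i$ be general linear forms, and let
\[
g=\prod_{i=1}^d(l_i+x_0m_i).
\]
The surface $g=0$ has an ordinary double curve, and
\[
\mu=\binom{d-1}{3},\qquad\tau=\frac{2}{27}d^3+O(d^2).
\]
In particular $\mu/\tau\to9/4$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Put $g_i=l_i+x_0m_i$. Any three of the smooth surfaces $g_i=0$ are transversal. So their union is the image of a finitely determined multigerm $f$ of $d$ immersions, and $C(f)=0$. Small general translations of the sheets give a stable perturbation. Its image consists of $d$ contractible sheets, meeting in $\binom d2$ discs and $\binom d3$ triple points. By Proposition \ref{prop:dictionary},
\[
\mu=\mu_I(f)=d-\binom d2+\binom d3-1=\binom{d-1}3 .
\]

For a multigerm of immersions, $\tau=\cod(f)$ is the dimension of the quotient of $\bigoplus_i\cO/g_i$ by the tuples $(\xi g_i)_i$, where $\xi$ runs over the germs of vector fields. The Euler field gives the tuple $(x_0m_i)_i$. Passing to initial forms for the $\m$-adic filtration, we get $\tau\le\dim_\C M$. Here $M$ is the quotient of the graded module $\bigoplus_iA/l_i$ by the submodule generated by $(x_0m_i)_i$ and the three tuples $(\partial_jl_i)_i$.

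Multiplication by $x_0$ is injective on each $A/l_i$. With $d=3n$, Lemma \ref{lem:rank} therefore gives
\[
\dim M_{k+2}\le d(k+3)-3\binom{k+2}2\qquad\text{for }0\le k\le2n-6 .
\]
In particular $\dim M_{2n-4}\le6d$.

The module $M$ is filtered by graded quotients of polynomial rings in two variables, each generated in degree zero. So $\dim M_j/(j+1)$ is non-increasing. Moreover $M_j=0$ for $j\ge d-2$. To see this, let $i'\ne i$ and take a constant vector field which kills $l_{i'}$ but not $l_i$. Its product with $\prod_{\nu\ne i,i'}l_\nu$ gives a tuple supported in the $i$-th component. As $i'$ varies, these $d-1$ products span $(A/l_i)_{d-2}$, by Lagrange interpolation.

Thus the degrees $j>2n-4$ contribute $O(d^2)$ to $\dim M$, and
\[
\tau\ \le\sum_{0\le k\le 2d/3}\Big(dk-\frac32k^2\Big)+O(d^2)=\frac2{27}d^3+O(d^2).
\]
The opposite inequality follows from Theorem \ref{thm:main}.
\end{proof}

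Theorems \ref{thm:main} and \ref{thm:sharp} together solve Problem \ref{problem}.

\section{Mond's inequality and the quotient $\mu_I/\cod$ for map germs}\label{sec:maps}

We turn to Question \ref{question}. By Proposition \ref{prop:dictionary}, the results of the previous section translate as follows.

\begin{corollary}\label{cor:maps}
Every unstable finitely determined germ $f:(\C^2,S)\to(\C^3,0)$ satisfies
\[
\mu_I(f)<\frac94\cod(f)+\frac54C(f).
\]
The coefficient $9/4$ is optimal, already among multigerms of immersions.
\end{corollary}

This does not yet answer the question, because $C(f)$ can be as large as $\mu_I(f)$.

\begin{ex}
The germ $S_k:(x,y)\mapsto(x,y^2,y^3+x^{k+1}y)$ has $\mu_I=\cod=k$ and $C=k+1$.
\end{ex}

When $C(f)$ is close to $\mu_I(f)$, however, the double curve has a small delta invariant, and Lemma \ref{lem:chern} improves the bound. To make this precise, suppose that $S$ is a point and that $f$ is not an immersion. The quotient $\Sigma'=D^2(f)/S_2$ of the double point space of $f$ by its involution is a reduced curve germ, and $\Sigma'\to\Sigma$ is finite and birational. The Milnor number of a reduced curve germ with $\rho$ branches is $2\delta-\rho+1$. We need two known formulas.

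\begin{theorem}[Mond \cite{mond}; Marar, Nu\~no-Ballesteros and Pe\~nafort-Sanchis \cite{mnp}]\label{thm:formulas}
If $f:(\C^2,0)\to(\C^3,0)$ is finitely determined and is not an immersion, then
\[
\mu_I(f)=\mu(\Sigma')+T(f)+C(f)-1,\qquad\mu(\Sigma)=\mu(\Sigma')+4T(f).
\]
\end{theorem}

\begin{theorem}\label{thm:maps}
Let $f:(\C^2,S)\to(\C^3,0)$ be finitely determined and unstable.
\begin{enumerate}
\item If $S$ is a point, then $\mu_I(f)\le6\cod(f)+2$.
\item For any $S$, one has $\mu_I(f)<16\cod(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $y=\mu_I-C+1=\mu(\Sigma')+T\ge0$. The curves $\Sigma$ and $\Sigma'$ have the same number $\rho$ of branches. Since $\delta(\Sigma')\ge\rho-1$, we have $\mu(\Sigma')\ge\rho-1$. By Theorem \ref{thm:formulas},
\[
2\delta(\Sigma)=\mu(\Sigma')+4T+\rho-1\le2\mu(\Sigma')+4T\le4y .
\]
So $s\le2y$, by Lemma \ref{lem:chern}(3).

Now take $t=3/4$ in Proposition \ref{prop:frobenius} and use both formulas of Lemma \ref{lem:chern}(1):
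\[
\tau\ \ge\ a+\frac34b+\frac9{128}e=\frac{27}{64}\mu+\frac{21}{64}b+\frac{10}{64}a\ >\ \frac{75\mu-21s}{128}.
\]
By Proposition \ref{prop:dictionary}, $\mu=2\mu_I-y+1$ and $\mu-\tau=\mu_I-\cod$. Hence
\[
128(\mu_I-\cod)<53\mu+21s\le106\mu_I-11y+53 .
\]
So $22\mu_I<128\cod+53$, which implies $\mu_I<6\cod+3$.

(2) Let $f_1,\dots,f_d$ be the branches of $f$, and put $c=\cod(f)\ge1$ and $c_i=\cod(f_i)$. The $\mathcal A_e$-normal space of $f$ maps onto the direct sum of those of the branches, so $\sum_ic_i\le c$. For an unstable branch, Theorem \ref{thm:formulas} and part (1) give
\[
C(f_i)\le\mu_I(f_i)+1\le6c_i+3\le9c_i .
\]

A stable branch is an immersion or a cross-cap. Let $\sigma$ be the number of branches which are cross-caps. Evaluation at $S$ maps the normal space of $f$ onto the cokernel of
\[
\C^3\longrightarrow\bigoplus_{x\in S}\C^3/\operatorname{im}df_x .
\]
So $2\sigma-3\le c$, and therefore $\sigma\le2c$. We conclude that $C(f)=\sum_iC(f_i)\le11c$. Corollary \ref{cor:maps} now gives $\mu_I(f)<\frac94c+\frac{55}4c=16c$.
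\end{proof}

Thus Question \ref{question} has a positive answer, and the supremum of $\mu_I/\cod$ lies between $9/4$ and $16$. It is exactly $9/4$ for multigerms of immersions. By Corollary \ref{cor:maps}, the upper limit of the quotient is also at most $9/4$ along any sequence of germs with $C/\mu_I\to0$. We have not been able to remove the cross-cap term from that corollary, and we leave the following statement open.

\begin{conj}\label{conj}
Every unstable finitely determined germ $f:(\C^2,S)\to(\C^3,0)$ satisfies
\[
\frac{\mu_I(f)}{\cod(f)}<\frac94 .
\]
\end{conj}

\end{document}
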